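\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in, centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[A short proof of bilinear spherical sparse bounds]{A Short Proof of the Sparse Bounds for the Bilinear Spherical Maximal Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sparse bounds of Borges, Foster, Ou, Pipher and Zhou for the bilinear spherical maximal function, for all $d\geq 2$ and in their full range of exponents. An elementary pointwise inequality and one stopping time make the problem linear, so that no bilinear $L^p$ improving or continuity estimate is needed. In the plane, the result then follows directly from the circular maximal theorem.
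\end{abstract}

\maketitle

\section{Introduction}

This article concerns the bilinear spherical maximal function
\[
\mathcal{M}(f,g)(x)=\sup_{t>0}\mathcal{A}_t(|f|,|g|)(x),\qquad
\mathcal{A}_t(f,g)(x)=\int_{S^{2d-1}}f(x-ty)g(x-tz)\,d\sigma(y,z),
\]
where $x\in\R^d$ and $\sigma$ is the rotation invariant probability measure on $S^{2d-1}$. We wish to control the pairing $\langle \mathcal{M}(f,g),h\rangle=\int \mathcal{M}(f,g)h$ by local averages
\[
\langle f\rangle_{Q,p}=\Big(\frac{1}{|Q|}\int_Q|f|^p\Big)^{1/p},\qquad \langle f\rangle_Q=\langle f\rangle_{Q,1},
\]
taken over a sparse family of cubes. Here a family $\mathcal{S}$ is \emph{sparse} if its cubes $Q$ contain pairwise disjoint sets $E_Q$ with $|E_Q|\geq |Q|/2$.

Bounds of this kind first served to prove sharp weighted inequalities for Calder\'on--Zygmund operators \cite{Lerner}. Lacey \cite{Lacey} obtained them for the linear spherical maximal function from \emph{continuity estimates}. These are single scale $L^p$ improving bounds that gain a power of $|u|$ when the input has the form $f-f(\cdot-u)$. Roncal, Shrivastava and Shuin \cite{RSS} carried his method over to bilinear operators of product type. For $\mathcal{M}$ itself, the relevant exponents are described by
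\[
m(d,r)=1+\min\Big\{\frac dr,\ \frac{d-1}{d},\ \frac1r+\frac{d-2}{d}\Big\}.
\]
In particular $m(2,r)=\min\{1+\frac1r,\frac32\}$. We prove the following.

\begin{thm}\label{thm: main}
Let $d\geq2$, $1\leq p,q<\infty$ and $1<r<\infty$, and suppose that
\[
\frac1p+\frac1q<m(d,r).
\]
Put $r'=r/(r-1)$. Given continuous, compactly supported functions $f,g,h$ on $\R^d$, one can find a sparse family $\mathcal{S}$ for which
\begin{equation}\label{eq: sparse}
|\langle \mathcal{M}(f,g),h\rangle|\leq C\sum_{Q\in\mathcal{S}}|Q|\langle f\rangle_{Q,p}\langle g\rangle_{Q,q}\langle h\rangle_{Q,r'}.
\end{equation}
The constant $C$ depends only on $d,p,q,r$.
\end{thm}

For $p,q>1$ and $\frac1p+\frac1q>\frac1r$, this is the main theorem of Borges, Foster, Ou, Pipher and Zhou \cite[Theorem 1]{BFOPZ}. The cases $p=1$ and $q=1$ require no extra work in our proof.

The earlier proofs known to us all rest on bilinear continuity estimates. In \cite{BFOPZ} these are derived by slicing and multilinear interpolation, with a separate and longer argument for $d=2$. Palsson and Sovine \cite{PS} derive them from Fourier decay for $d\geq4$, and Borges, Foster and Ou \cite{BFO} from Sobolev smoothing for $d\geq3$; the sparse bounds in both papers assume $p,q\leq r$. Cao, Du and Yabuta \cite{CDY} recover the whole range of \cite{BFOPZ} from an abstract multilinear theorem, taking the continuity estimates of \cite{BFOPZ} as an input.

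\subsection*{Novelty of the proof}
By slicing $S^{2d-1}$, Jeong and Lee \cite{JL} bounded $\mathcal{M}(f,g)$ by the Hardy--Littlewood maximal function of $f$ times the linear spherical maximal function of $g$. As noted in \cite{BFOPZ}, one cannot simply multiply the sparse bounds for the two factors. Slicing is also asymmetric: it measures one input in $L^1$ and places all the singularity on the other, whereas the theorem allows any division of $\frac1p+\frac1q$ between them.

We deal with both points by merging the inputs before slicing. We may assume that $\frac1p+\frac1q=1+\frac1s$ with $1<s<\infty$. For $f,g\geq 0$ and $w=f^p+g^q$, one then has
\[
\mathcal{A}_t(f,g)\leq 2\mathcal{A}_t(w,w^{1/s}).
\]
Slicing bounds the right side by an average of $w$ at scale $t$ times a linear maximal function of $w^{1/s}$. If we stop when the averages of $w$ become large, the first factor is bounded by a constant, and only a linear estimate remains. This replaces the bilinear continuity estimates, the multilinear interpolation, the reduction to indicator functions and the fourfold good--bad decomposition of \cite{BFOPZ}.

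The linear estimate is Proposition \ref{prop: linear}. For $d=2$ it is immediate from Bourgain's theorem. For $d\geq3$ it is a variant of the main lemma of \cite{Lacey}, and we prove it in full. The idea of sorting the bad cubes by relative size is taken from that paper, which builds on \cite{CCDO}; see also \cite{BRS}, and see \cite{KLM} for a stopping time that involves only the input. Apart from textbook facts, we quote just two linear Lebesgue space bounds, stated in Theorem \ref{thm: known}. Both are also used in \cite{BFOPZ}.

\subsection*{Plan of the article}
Section \ref{sec: linear} contains the linear estimate. In Section \ref{sec: reduction} we localize $\mathcal{M}$ to dyadic cubes and dominate each piece pointwise by a linear maximal function. Section \ref{sec: proof} combines the two.

\section{Linear estimates in $d\geq2$}\label{sec: linear}

Let $\mu$ be the rotation invariant probability measure on $S^{d-1}$, and let
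\[
A_\rho v(x)=\int_{S^{d-1}}v(x-\rho\theta)\,d\mu(\theta).
\]
From now on, suprema over radii run over rational values only. This changes nothing for continuous inputs. It ensures measurability, and it allows maximal inequalities to be extended from Schwartz functions by density and monotone convergence. Cubes are half-open, with side length $l(Q)$ a power of $2$. Implicit constants depend only on $d$ and the exponents.

\begin{thm}\label{thm: known}
\textup{(a) (Bourgain \cite{Bourgain})} If $d=2$ and $2<r<\infty$, then
\[
\big\|\sup_{\rho>0}|A_\rho v|\big\|_r\lesssim\|v\|_r.
\]
\textup{(b) (Schlag and Sogge \cite{SS}; see also \cite{Lee})} If $d\geq3$, then
\[
\big\|\sup_{1\leq\rho\leq2}|A_\rho v|\big\|_r\lesssim\|v\|_s
\quad\text{whenever}\quad
\frac1r<\frac1s<\min\Big\{\frac dr,\ \frac{d-1}{d},\ \frac{d-1}{d+1}\Big(1+\frac1r\Big)\Big\}.
\]
\end{thm}

The region in (b) is the interior of the quadrilateral with vertices $(0,0)$, $(\frac{d-1}{d},\frac{d-1}{d})$, $(\frac{d-1}{d},\frac1d)$ and $(\frac{d^2-d}{d^2+1},\frac{d-1}{d^2+1})$ in the $(\frac1s,\frac1r)$ plane.

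Call a pair $(s,r)\in(1,\infty)^2$ \emph{admissible} if
\[
s=r>2\quad\text{when }d=2,\qquad\qquad \frac1r<\frac1s<m(d,r)-1\quad\text{when }d\geq3.
\]
The operator that slicing will produce on a cube $Q$ is
\[
T_Qv(x)=\sup_{0<\rho\leq l(Q)}\Big(\frac{\rho}{l(Q)}\Big)^{d-2}|A_\rho(v\chi_Q)(x)|.
\]

\begin{prop}\label{prop: linear}
Let $(s,r)$ be admissible, let $Q_0$ be a cube, and let $v\geq0$ be a continuous function on $\R^d$ with $\langle v^s\rangle_{Q_0}\leq2$. Let $\mathcal{P}$ consist of the maximal dyadic subcubes $P$ of $Q_0$ with $\langle v^s\rangle_P>4$. Let $\mathcal{G}$ consist of the dyadic subcubes of $Q_0$ contained in no member of $\mathcal{P}$. Then
\[
\big\|\sup_{Q\in\mathcal{G}}T_Qv\big\|_{L^r(Q_0)}\lesssim|Q_0|^{1/r}.
\]
\end{prop}

For $d\geq3$ we need the following gain for functions with mean zero, which is proved after the proposition.

\begin{lem}\label{lem: gain}
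Let $d\geq3$ and let $(s,r)$ be admissible. There is $\eta=\eta(d,s,r)>0$ with the following property. If $j\geq1$ and $\beta\in L^s(Q)$ has integral zero on every dyadic subcube of $Q$ of side length $2^{-j}l(Q)$, then
\[
\|T_Q\beta\|_r\lesssim2^{-\eta j}|Q|^{1/r}\langle\beta\rangle_{Q,s}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop: linear} assuming Lemma \ref{lem: gain}]
If $d=2$, then $T_Qv\leq\sup_{\rho>0}A_\rho(v\chi_{Q_0})$ for all $Q\subset Q_0$. Since $s=r$, Theorem \ref{thm: known}(a) gives the claim.

Let $d\geq3$. Define $\gamma$ to be $\langle v\rangle_P$ on each $P\in\mathcal{P}$, and $v$ on the rest of $Q_0$. Maximality gives $\langle v\rangle_P^s\leq\langle v^s\rangle_P\leq2^{d+2}$, and $v^s\leq4$ on $Q_0\setminus\bigcup\mathcal{P}$. Thus $0\leq \gamma\lesssim1$. For $Q\in\mathcal{G}$ and $j\geq1$, put
\[
\mathcal{P}_{Q,j}=\{P\in\mathcal{P}:P\subset Q,\ l(P)=2^{-j}l(Q)\},\qquad
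\beta_{Q,j}=\sum_{P\in\mathcal{P}_{Q,j}}(v-\langle v\rangle_P)\chi_P.
\]
A cube of $\mathcal{P}$ that meets $Q$ is strictly contained in $Q$. Hence $v=\gamma+\sum_{j\geq1}\beta_{Q,j}$ on $Q$, and
\begin{equation}\label{eq: split}
\sup_{Q\in\mathcal{G}}T_Qv\leq \|\gamma\|_\infty+\sum_{j\geq1}\sup_{Q\in\mathcal{G}}T_Q\beta_{Q,j}.
\end{equation}
Since $\langle v^s\rangle_Q\leq4$ for $Q\in\mathcal{G}$, we have
\[
|Q|\langle\beta_{Q,j}\rangle_{Q,s}^s\leq2^s\sum_{P\in\mathcal{P}_{Q,j}}\int_Pv^s\leq2^{s+2}|Q|.
\]
As $r>s$, it follows that $\langle\beta_{Q,j}\rangle_{Q,s}^r\lesssim\langle\beta_{Q,j}\rangle_{Q,s}^s$. Lemma \ref{lem: gain} now yields
\[
\big\|\sup_{Q\in\mathcal{G}}T_Q\beta_{Q,j}\big\|_r^r
\leq\sum_{Q\in\mathcal{G}}\|T_Q\beta_{Q,j}\|_r^r
\lesssim2^{-\eta jr}\sum_{Q\in\mathcal{G}}\sum_{P\in\mathcal{P}_{Q,j}}\int_Pv^s
\lesssim2^{-\eta jr}|Q_0|.
\]
The last step holds because the cubes $P$ are disjoint and, for fixed $j$, each belongs to at most one $\mathcal{P}_{Q,j}$. Take $r$th roots and sum over $j$ in \eqref{eq: split}.
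\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: gain}]
After a translation and a dilation, $Q=[0,1)^d$. We extend functions on $Q$ by zero and write $Tv=\sup_{0<\rho\leq1}\rho^{d-2}|A_\rho v|$. Let $\mathbb{E}_j$ be the operator that averages over the dyadic subcubes of $Q$ of side length $2^{-j}$. Since $\beta=\beta-\mathbb{E}_j\beta$, it is enough to estimate the map $v\mapsto T(v-\mathbb{E}_jv)$. We interpolate two bounds for it.

\smallskip
\emph{A bound without gain.} Every admissible pair satisfies the hypothesis of Theorem \ref{thm: known}(b). Only the last condition there needs checking, and
\[
\frac{d+1}{s}=\frac{d-1}{s}+\frac2s<(d-1)\Big(\frac1r+\frac{d-2}{d}\Big)+\frac{2(d-1)}{d}=(d-1)\Big(1+\frac1r\Big).
\]
As in \cite{JL}, we rescale that theorem to the radii $2^{-k}\leq\rho\leq2^{1-k}$ and sum:
\[
\|Tv\|_r\lesssim\sum_{k\geq1}2^{-k(d-2+\frac dr-\frac ds)}\|v\|_s\lesssim\|v\|_s.
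\]
The series converges because $\frac1s<\frac1r+\frac{d-2}{d}$. As $\mathbb{E}_j$ is a contraction on $L^s(Q)$,
\begin{equation}\label{eq: nogain}
\|T(v-\mathbb{E}_jv)\|_r\lesssim\|v\|_{L^s(Q)}\qquad\text{for every admissible }(s,r).
\end{equation}

\emph{A gain in $L^2$.} We use the classical argument going back to Stein \cite{Stein}. For a Schwartz function $v$, put $u_\rho=\rho A_\rho v$. Since $d\geq3$ and $u_0=0$,
\[
(Tv)^2\leq\sup_{0<\rho\leq1}|u_\rho|^2\leq2\int_0^1|u_\rho|\,|\partial_\rho u_\rho|\,d\rho.
\]
The standard decay estimate \cite[Chapter VIII]{SteinBook} gives
\[
|\widehat\mu(\xi)|+|\nabla\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-\frac{d-1}{2}}\leq(1+|\xi|)^{-1}.
\]
So for $0<\rho\leq1$ the multiplier $\rho\widehat\mu(\rho\xi)$ is $O((1+|\xi|)^{-1})$, and its derivative in $\rho$ is $O(1)$. By Cauchy--Schwarz and Plancherel,
\[
\|Tv\|_2^2\lesssim\|v\|_{H^{-1}}\|v\|_2,
\]
and this extends to all $v\in L^2$. Now let $v\in L^2(Q)$. For $\varphi\in H^1(\R^d)$, the Poincar\'e inequality on the cubes of side length $2^{-j}$ gives
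\[
\Big|\int_Q(v-\mathbb{E}_jv)\varphi\Big|=\Big|\int_Qv(\varphi-\mathbb{E}_j\varphi)\Big|\lesssim2^{-j}\|v\|_2\|\nabla\varphi\|_2.
\]
Thus $\|v-\mathbb{E}_jv\|_{H^{-1}}\lesssim2^{-j}\|v\|_2$, and therefore
\begin{equation}\label{eq: gain}
\|T(v-\mathbb{E}_jv)\|_2\lesssim2^{-j/2}\|v\|_{L^2(Q)}.
\end{equation}

Admissibility is an open condition when $d\geq3$. We can therefore write
\[
\Big(\frac1s,\frac1r\Big)=\lambda\Big(\frac12,\frac12\Big)+(1-\lambda)\Big(\frac1{s_1},\frac1{r_1}\Big)
\]
with $0<\lambda<1$ and $(s_1,r_1)$ admissible. Replace the supremum in $T$ by an arbitrary measurable choice of rational radius $\rho(x)$. The resulting linear operator satisfies \eqref{eq: gain}, and \eqref{eq: nogain} at $(s_1,r_1)$, uniformly in that choice. The Riesz--Thorin theorem gives the lemma with $\eta=\lambda/2$.
\end{proof}

\section{Reduction to linear dyadic maximal operators}\label{sec: reduction}

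Passing to absolute values, we assume that $f,g,h\geq0$. By H\"older's inequality, \eqref{eq: sparse} becomes stronger when $r$ increases or when $p$ or $q$ decreases. We may therefore assume that
\begin{equation}\label{eq: exponents}
\frac1p+\frac1q=1+\frac1s,\qquad p,q\geq1,\qquad (s,r)\text{ is admissible}.
\end{equation}
Indeed, if $d=2$, choose a finite $s>\max\{r,2\}$ with $\frac1p+\frac1q-1<\frac1s$, and increase $r$ to $s$. If $d\geq3$, first replace $r$ by $\max\{r,d\}$. This leaves $m(d,r)$ unchanged and ensures that $\frac1r<m(d,r)-1$. Then choose $s$ with
\[
\max\Big\{\frac1r,\ \frac1p+\frac1q-1\Big\}<\frac1s<m(d,r)-1.
\]
In both cases $\frac1p+\frac1q<1+\frac1s<2$, so we can decrease $p$ and $q$ until \eqref{eq: exponents} holds.

Next we use the familiar shifted dyadic lattices (compare \cite{LN})
\[
\mathcal{D}^\omega=\big\{2^k\big([0,1)^d+n+(-1)^k\omega\big):k\in\Z,\ n\in\Z^d\big\},\qquad\omega\in\{0,\tfrac13,\tfrac23\}^d.
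\]
Every closed ball $B(x,t)$ lies in a cube $Q$ of one of these lattices with $l(Q)\leq12t$. To see this, take $6t<2^k\leq12t$. In each coordinate, the endpoints of the three shifted grids at scale $2^k$ are $2^k/3>2t$ apart, so one grid has no endpoint in the projection of the ball.

For a cube $Q$, define
\[
\mathcal{M}_Q(f,g)(x)=\sup\big\{\mathcal{A}_t(f,g)(x):t\geq l(Q)/12,\ B(x,t)\subset Q\big\},
\]
with $\sup\emptyset=0$. This function vanishes outside $Q$, and
\[
\mathcal{M}(f,g)\leq\sum_\omega\sup_{Q\in\mathcal{D}^\omega}\mathcal{M}_Q(f,g).
\]
The pairing $\langle\mathcal{M}(f,g),h\rangle$ is finite, since $f,g$ are bounded and $h$ is integrable. Choosing the $\omega$ that contributes most and using monotone convergence, we obtain a finite family $\mathcal{F}\subset\mathcal{D}^\omega$ with
\begin{equation}\label{eq: finite}
\langle\mathcal{M}(f,g),h\rangle\leq2\cdot3^d\,\big\langle\sup_{Q\in\mathcal{F}}\mathcal{M}_Q(f,g),h\big\rangle.
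\end{equation}

The next lemma is the only bilinear estimate in the proof.

\begin{lem}\label{lem: pointwise}
Assume \eqref{eq: exponents}. Let $f,g\geq0$ be continuous and let $w=f^p+g^q$. Then, for every cube $Q$,
\[
\mathcal{M}_Q(f,g)\lesssim\langle w\rangle_Q\,T_Q(w^{1/s}).
\]
\end{lem}

\begin{proof}
For all $a,b\geq0$,
\begin{equation}\label{eq: elementary}
a^{1/p}b^{1/q}\leq a\,b^{1/s}+a^{1/s}\,b.
\end{equation}
By symmetry it suffices to check this for $0<b\leq a$, and then $b^{1/q}=b^{1-1/p}b^{1/s}\leq a^{1-1/p}b^{1/s}$. We apply \eqref{eq: elementary} with $a=w(x-ty)$ and $b=w(x-tz)$. Since $f\leq w^{1/p}$, $g\leq w^{1/q}$, and $\sigma$ is symmetric in $y$ and $z$,
\[
\mathcal{A}_t(f,g)\leq2\mathcal{A}_t(w,v),\qquad\text{where }v=w^{1/s}.
\]

The slicing formula of \cite[(2.2)]{JL} reads
\begin{equation}\label{eq: slicing}
\mathcal{A}_t(w,v)(x)=c_d\int_{|y|<1}w(x-ty)\,(1-|y|^2)^{\frac{d-2}{2}}A_{t\sqrt{1-|y|^2}}\,v(x)\,dy.
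\end{equation}
It follows by integrating $w(x-ty)v(x-tz)$ over $\{|y|^2+|z|^2<R^2\}$, with polar coordinates in $z$, and differentiating at $R=1$.

Suppose that $t\geq l(Q)/12$ and $B(x,t)\subset Q$. For $|y|<1$ put $\rho=t\sqrt{1-|y|^2}$. The sphere of radius $\rho$ about $x$ lies in $Q$, so
\[
(1-|y|^2)^{\frac{d-2}{2}}A_\rho v(x)=(\rho/t)^{d-2}A_\rho v(x)\leq12^{d-2}\,T_Qv(x).
\]
What remains of the integral in \eqref{eq: slicing} is $t^{-d}\int_{B(x,t)}w\leq12^d\langle w\rangle_Q$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

We keep the assumptions of Section \ref{sec: reduction}. For $Q_0\in\mathcal{D}^\omega$, set
\[
I(Q_0)=\big\langle\sup_{Q\in\mathcal{F},\,Q\subset Q_0}\mathcal{M}_Q(f,g),h\big\rangle.
\]
The sparse family comes from iterating the following lemma.

\begin{lem}\label{lem: key}
Every $Q_0\in\mathcal{D}^\omega$ has a family $\mathcal{P}(Q_0)$ of disjoint dyadic subcubes, of total measure at most $|Q_0|/2$, such that
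\[
I(Q_0)\leq C|Q_0|\langle f\rangle_{Q_0,p}\langle g\rangle_{Q_0,q}\langle h\rangle_{Q_0,r'}+\sum_{P\in\mathcal{P}(Q_0)}I(P).
\]
\end{lem}

\begin{proof}
If $f$ or $g$ vanishes identically on $Q_0$, then $I(Q_0)=0$ and we take the empty family. Otherwise we may assume by homogeneity that $\langle f\rangle_{Q_0,p}=\langle g\rangle_{Q_0,q}=1$. Then $w=f^p+g^q$ has $\langle w\rangle_{Q_0}=2$. Let $\mathcal{P}(Q_0)=\mathcal{P}$ and $\mathcal{G}$ be the families of Proposition \ref{prop: linear} for $v=w^{1/s}$. We have
\[
\sum_{P\in\mathcal{P}}|P|\leq\frac14\int_{Q_0}w=\frac12|Q_0|.
\]
Each dyadic subcube of $Q_0$ either belongs to $\mathcal{G}$ or lies in some $P\in\mathcal{P}$, so
\[
I(Q_0)\leq\int_{Q_0}h\,\sup_{Q\in\mathcal{G}}\mathcal{M}_Q(f,g)+\sum_{P\in\mathcal{P}}I(P).
\]
For $Q\in\mathcal{G}$ we have $\langle w\rangle_Q\leq4$, and hence $\mathcal{M}_Q(f,g)\lesssim T_Qv$ by Lemma \ref{lem: pointwise}. By H\"older's inequality and Proposition \ref{prop: linear}, the integral is at most a constant times
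\[
\big\|\sup_{Q\in\mathcal{G}}T_Qv\big\|_{L^r(Q_0)}\|h\|_{L^{r'}(Q_0)}\lesssim|Q_0|\langle h\rangle_{Q_0,r'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\mathcal{S}_0$ consist of the maximal cubes of $\mathcal{F}$, and let $\mathcal{S}_{k+1}=\bigcup_{Q\in\mathcal{S}_k}\mathcal{P}(Q)$. Side lengths are at least halved at each step. Since $\mathcal{F}$ is finite, there is $N$ such that no $P\in\mathcal{S}_N$ contains a cube of $\mathcal{F}$, and then $I(P)=0$ for all such $P$. The family $\mathcal{S}=\bigcup_{k<N}\mathcal{S}_k$ is sparse, with
\[
E_Q=Q\setminus\bigcup_{P\in\mathcal{P}(Q)}P.
\]
By \eqref{eq: finite} and $N$ applications of Lemma \ref{lem: key},
\[
\langle\mathcal{M}(f,g),h\rangle\leq2\cdot3^d\sum_{Q\in\mathcal{S}_0}I(Q)\leq 2\cdot3^d\,C\sum_{Q\in\mathcal{S}}|Q|\langle f\rangle_{Q,p}\langle g\rangle_{Q,q}\langle h\rangle_{Q,r'}.\qedhere
\]
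\end{proof}

\begin{rem}
Each term of $m(d,r)-1$ has a linear origin. For $d\geq3$, the terms $\frac dr$ and $\frac{d-1}{d}$ are two sides of the quadrilateral in Theorem \ref{thm: known}(b), and $\frac1r+\frac{d-2}{d}$ is the threshold for summing over small radii in $T_Q$. Single scale bilinear bounds are now known in a larger region \cite{BCSS}, and the argument given here does not address those additional exponents.
\end{rem}

\end{document}
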